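\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\pmax}{p_{\max}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}

\title{Repair radii of cycles with arbitrarily many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The repair radius is the largest number of vertices that must be recolored
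to turn an assignment with color counts $\bm$ into a proper coloring with
color counts $\bp$. Jiang, Jiang, Li, Wang, and Zhang proved that, for three
colors on an odd cycle $C_n$, it equals
$n-\sum_X\min\{p_X,\lceil m_X/2\rceil\}$. We extend this to every cycle and
any number $k$ of colors. When all $p_X\ge2$, the formula holds for every
$\bm$ if and only if $2\max_Xp_X+k\le n+2$, and each color then retains its
own term of the sum. If some colors are to be used only once, the same
inequality guarantees all these terms except at most one, and the exception
can occur. For $\bm=\bp$ we determine the radius for every feasible profile:
it is the larger of $\sum_X\lfloor m_X/2\rfloor$ and
$2\max_X\lfloor m_X/2\rfloor$. For unequal profiles beyond the threshold,
computing the radius is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}

Shuffle the colors of a proper coloring among the vertices of a graph $G$,
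and then restore properness without altering how often each color is used.
The number of vertices that have to be recolored, in the worst case over all
shuffles of all colorings with $\chi(G)$ colors, is the \emph{villainy}
$B(G)$ of Clark et al.~\cite{clark}. They asked whether $B(C_{2r+1})=r$ for
$r\ge2$. Raleigh~\cite{raleigh} treated two families of color
multiplicities, and Jiang, Jiang, Li, Wang, and Zhang~\cite{jiang} recently
proved the equality.

The theorem behind their answer allows the counts $\bm$ before the repair to
differ from the counts $\bp$ after it. Write $R_{C_n}(\bm\to\bp)$ for the
worst repair cost (Definition~\ref{def:radius}), and put
\[
 F(\bm,\bp)=n-\sum_X\min\{p_X,\lceil m_X/2\rceil\}.
\]
For three colors and odd $n$, they show that $R_{C_n}(\bm\to\bp)=F(\bm,\bp)$,
and that each color $X$ can keep $\min\{p_X,\lceil m_X/2\rceil\}$ of its
vertices \cite[Theorems~3.3 and~3.15]{jiang}. Palettes larger than the
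chromatic number were considered in~\cite{rubalcaba}, and they occur in the
results on disjoint unions in the sequel~\cite{jiang2}. We know of no earlier
formula for count-preserving repair of cycles with such palettes.

Our main result identifies the range of this formula for all cycles and all
palettes. With $k$ colors and $\pmax=\max_Xp_X$, the deciding condition is
\begin{equation}\label{eq:threshold}
 2\pmax+k\le n+2.
\end{equation}
If every $p_X\ge2$, then Theorem~\ref{thm:radius} shows that
$R_{C_n}(\bm\to\bp)=F(\bm,\bp)$ for all $\bm$ exactly when
\eqref{eq:threshold} holds. Theorem~\ref{thm:quota} gives the corresponding
guarantee for each color separately. For $k=3$ and odd $n$, every realizable
target satisfies \eqref{eq:threshold}, and we recover both theorems
of~\cite{jiang} in full.

One might expect \eqref{eq:threshold} to give the guarantee for each color
even when some $p_X$ equal one. This is false
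(Proposition~\ref{prop:example}). We prove that the loss can always be
confined to one vertex of one color. Hence the radius is $F(\bm,\bp)$ or
$F(\bm,\bp)+1$ throughout \eqref{eq:threshold}. We do not know whether the
second value occurs.

We also go beyond the threshold. In the case $\bm=\bp$, which defines
villainy, Theorem~\ref{thm:equal} gives
\[
 R_{C_n}(\bm\to\bm)=\max\Bigl\{\sum_X\lfloor m_X/2\rfloor,\
 2\max_X\lfloor m_X/2\rfloor\Bigr\}
\]
for every feasible profile. This determines the villainy of every cycle for
every number of colors. For unequal profiles, no efficiently computable
formula covers the whole range unless $\mathrm P=\mathrm{NP}$
(Proposition~\ref{prop:hard}).

The number $n-2p+2$ is the chromatic number of the disjointness graph on the
independent $p$-sets of $C_n$~\cite{schrijver}. Aharoni et
al.~\cite{aharoni} used this fact to find independent sets that take about
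half of every class of a partition. Our proof rests on the related splitting
theorem of Alishahi and Meunier~\cite{am}. From~\cite{jiang} we take the
deletion of equal adjacent pairs and the description of extensions by a flow
between gaps and colors. The interpolation in~\cite{jiang} keeps the retained
vertices fixed and is specific to three colors. The main new step here is to
exchange the retained vertices one at a time and to control the exchanges by
supermodularity. For related work on colorings with requests and with
prescribed class sizes, see~\cite{dnp} and~\cite{birken}.

Section~\ref{sec:tools} collects three tools. Section~\ref{sec:main} proves
the threshold theorems, and Section~\ref{sec:beyond} treats profiles outside
the threshold. Two open problems close the paper.

\section{Color profiles, extensions, and splittings}\label{sec:tools}

Throughout, $n\ge3$ and $\mathcal C$ is a palette of $k\ge2$ labeled colors.

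\begin{definition}[Profiles and radii]\label{def:radius}
A \emph{word} is any map $w:V(C_n)\to\mathcal C$. Its \emph{profile} $\bm$
has entries $m_X=|w^{-1}(X)|$, which may be zero. A \emph{target profile}
$\bp$ has positive integer entries with total $n$. It is \emph{feasible} if
some proper coloring has this profile. An \emph{agreement of color $X$}
between a source word $w$ and a proper coloring $y$ is a vertex $v$ with
$w(v)=y(v)=X$. For feasible $\bp$, set
\[
 R_{C_n}(\bm\to\bp)=\max_w\min_y|\{v:w(v)\ne y(v)\}|,
\]
where $w$ ranges over words of profile $\bm$ and $y$ over proper colorings of
profile $\bp$.
\end{definition}

A target profile is feasible exactly when $\pmax\le n/2$. This is clear for
$k=2$, and for $k\ge3$ it is part of the proof of Lemma~\ref{lem:extension}.

We first remove repeated letters, as in the induction of~\cite{jiang}. While
the cycle has at least four vertices and two adjacent ones have the same
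source color $X$, take these two out and join their outer neighbors. Keep the
removed pair as an isolated edge, called a \emph{domino of color $X$}. The
cycle left at the end is the \emph{core}; a cycle of length two is identified
with an edge. The core and the dominoes form the \emph{reduced graph}.

\begin{lemma}\label{lem:domino}
For a nonconstant word $w$, the reduction can be performed so that the core
is an edge, a triangle with source colors $X,X,Y$ where $X\ne Y$, or a cycle
of length at least three on which $w$ is proper. Every proper coloring of the
reduced graph yields a proper coloring of $C_n$ with the same profile and the
same number of agreements of each color.
\end{lemma}
\begin{proof}
The only outcome to avoid is a monochromatic triangle. If a deletion would
make a nonconstant word of odd length constant, that word is $X^jYY$ with
$j\ge3$, and we delete a pair $XX$ instead.

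For the second assertion, reinsert the dominoes in reverse order. A domino
carrying two distinct colors is inserted into an edge whose ends have
distinct colors. At least one of its two orientations is then proper. Its
source is constant, so the orientation does not affect its agreements.
\end{proof}

Next let $k\ge3$, and let $G$ be a disjoint union of cycles and edges on $n$
vertices. Let $L$ be a properly precolored vertex set with color classes
$L_X$. The vertices outside $L$ are \emph{free}. For $S\subseteq\mathcal C$,
let $\rho_L(S)$ be the largest number of vertices with colors in $S$ in a
proper extension of $L$. Put
\[
 \Delta_L(S)=\sum_{X\in S}p_X-\rho_L(S),
\]
and call $S$ \emph{violated} if $\Delta_L(S)>0$. The next lemma is the
$k$-color form of \cite[Lemmas~3.7 and~3.8]{jiang}.

\begin{lemma}[Extension criterion]\label{lem:extension}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
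\item Enlarging $L$ cannot decrease $\Delta_L(S)$, and
$\Delta_L(S)+\Delta_L(T)\le\Delta_L(S\cap T)+\Delta_L(S\cup T)$.
\item If $|S|\ge3$, then $\Delta_L(S)=-\sum_{X\notin S}(p_X-|L_X|)$.
\item If $|L_Y|\ge p_Y$, then $\Delta_L(S\cup\{Y\})\le\Delta_L(S)$.
\item If $|L_X|\le p_X$ for all $X$ and no set is violated, then $L$ has a
proper extension of profile $\bp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any three colors suffice to color the free vertices greedily, which gives
(ii). Part (iii) and the first half of (i) follow from the definition.

Consider a path with $\ell\ge0$ inner vertices and prescribed end colors
$P,Q$. Let $e_X$ count the ends of color $X$. We claim that a nonnegative
integer vector $\mathbf z$ of total $\ell$ is the profile of a proper filling
if and only if
\[
 c_X:=2z_X+e_X\le\ell+1\qquad(X\in\mathcal C).
\]
Necessity follows by counting the edges that meet color $X$. For sufficiency
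we use induction on $\ell$. When $\ell=0$, the condition says $P\ne Q$. Let
$\ell\ge1$. Since $\sum_Xc_X=2\ell+2$ and $c_P\ge1$, at most one color
$X\ne P$ has $c_X=\ell+1$, and such a color has $z_X\ge1$. Give this color to
the first inner vertex. If there is no such color, use any $X\ne P$ with
$z_X\ge1$; one exists because $2z_P\le\ell$. In the shorter path, $c_P$ and
$c_X$ have each dropped by one, so the condition still holds.

Regard an isolated edge as a cycle of length two. A component $g$ of $G-L$,
with $\ell_g$ vertices, is either the interior of such a path or a whole
component of $G$. Put $u_{gX}=\lfloor(\ell_g+1-e_X)/2\rfloor$ in the first
case and $u_{gX}=\lfloor\ell_g/2\rfloor$ in the second. The profiles of the
fillings of $g$ are exactly the vectors of total $\ell_g$ with
$0\le z_X\le u_{gX}$. In the second case, this follows by coloring one vertex
with a color having $z_X\ge1$ and applying the claim. Therefore
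\[
 \rho_L(S)=\sum_{X\in S}|L_X|
 +\sum_g\min\Bigl\{\ell_g,\sum_{X\in S}u_{gX}\Bigr\}.
\]
This function is submodular, which completes (i).

For (iv), give $g$ the supply $\ell_g$, give $X$ the demand $p_X-|L_X|$, and
give the arc from $g$ to $X$ the capacity $u_{gX}$. The cut conditions are
exactly the inequalities $\Delta_L(S)\le0$. The integral max-flow min-cut
theorem~\cite{ff} provides the required fillings.
\end{proof}

The last tool is \cite[Theorem~1]{am}, except that our sets need not cover
the path. The proof of Alishahi and Meunier applies unchanged, and we recall
it. For vectors in $\{+,-,0\}^N$, write $x\preceq x'$ if $x'$ agrees with $x$
wherever $x$ is nonzero. The octahedral Tucker lemma~\cite{matousek,ziegler}
concerns a map $\lambda$ from the nonzero vectors to $\{\pm1,\dots,\pm s\}$
with $\lambda(-x)=-\lambda(x)$. It states that if
$\lambda(x)\ne-\lambda(x')$ whenever $x\preceq x'$, then $s\ge N$.

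\begin{lemma}[Alishahi--Meunier]\label{lem:split}
Let $V_1,\dots,V_h$ be disjoint nonempty vertex sets of a path. One vertex of
each $V_i$ can be removed so that, when the remaining vertices are signed
alternately in their order along the path, the signs in each $V_i$ sum to
$0$ or $\pm1$.
\end{lemma}
\begin{proof}
Let the path have $N$ vertices. Say that $x\in\{+,-,0\}^N$ \emph{fills} $V_i$
if one sign occupies more than half of $V_i$, or if each sign occupies
exactly half. Let $\operatorname{alt}(x)$ be the greatest length of an
alternating subsequence of nonzero entries. Let $a$ be its maximum over the
vectors that fill no set.

If $x\ne0$ fills no set, put $\lambda(x)=\pm\operatorname{alt}(x)$, with the
sign of its first nonzero entry. Otherwise take the largest $i$ such that $x$
fills $V_i$, and put $\lambda(x)=\pm(a+i)$. Here we use the majority sign in
$V_i$ or, in a tie, the sign of the first vertex of $V_i$. Comparable vectors
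whose labels have equal absolute value receive the same sign. Hence
$a+h\ge N$.

Thus some vector fills no set and has at least $N-h$ nonzero entries, which
alternate. It has a zero in each $V_i$, hence exactly one there and none
elsewhere. Neither sign occupies more than half of any $V_i$.
\end{proof}

\section{Cycles and prescribed color multiplicities}\label{sec:main}

Call a color $X$ \emph{fragile} if $p_X=1$ and $m_X$ is even and positive.

\begin{theorem}\label{thm:radius}
Let $\bp$ be a feasible target profile on $C_n$ with $k$ colors.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \eqref{eq:threshold} holds, then every source profile satisfies
\[
 F(\bm,\bp)\le R_{C_n}(\bm\to\bp)\le F(\bm,\bp)+1.
\]
The radius equals $F(\bm,\bp)$ if no color is fragile, and also if $k=3$ and
$n$ is odd.
\item If \eqref{eq:threshold} fails, then $R_{C_n}(\bm\to\bp)>F(\bm,\bp)$ for
some $\bm$.
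\end{enumerate}
In particular, when all $p_X\ge2$, the identity
$R_{C_n}(\bm\to\bp)=F(\bm,\bp)$ holds for every $\bm$ if and only if
$2\pmax+k\le n+2$.
\end{theorem}

\subsection{Agreement quotas}

Put $q_X=\lceil m_X/2\rceil$ and $t_X=\min\{p_X,q_X\}$. A coloring
\emph{meets the quota} of $X$ if it has at least $t_X$ agreements of color
$X$.

\begin{theorem}[Majority retention for any palette]\label{thm:quota}
Let $w$ be a word on $C_n$, and let the target profile $\bp$ satisfy
\eqref{eq:threshold}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no color is fragile, or if $k=3$ and $n$ is odd, then some proper
coloring of profile $\bp$ meets every quota.
\item If $p_Z=1$, then some proper coloring of profile $\bp$ meets every
quota except possibly that of $Z$.
\end{enumerate}
\end{theorem}

The radius theorem follows quickly from this statement.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
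Theorem~\ref{thm:quota} gives the upper bounds. For the lower bound, place
each color in one consecutive block, as in \cite[Proposition~3.5]{clark}. A
block contains at most $q_X$ independent vertices, so color $X$ has at most
$t_X$ agreements.

For (b), suppose $2p_A+k\ge n+3$. Give the other $k-1$ colors once each to
consecutive vertices, and give $A$ to the remaining path of $n-k+1$ vertices.
This is a block word with $q_A<p_A$. A target with $\sum_Xt_X$ agreements
would have to keep all $k-1$ single vertices. It would then place $p_A$
independent vertices in the path, which is impossible.
\end{proof}

The exception in Theorem~\ref{thm:quota}(b) cannot be removed.

\begin{proposition}\label{prop:example}
Let $n=16$ and $(p_A,p_B,p_X,p_Y)=(7,7,1,1)$, so that \eqref{eq:threshold}
holds. No proper coloring of this profile meets every quota of the word
\[
 XAXB\,YAYB\,XAXA\,YBYA.
\]
\end{proposition}
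\begin{proof}
Number the positions $0,\dots,15$. The quotas are $3,2,1,1$. The colors $X$
and $Y$ must therefore be placed at even positions carrying these letters.
The two arcs between them have odd order and are colored alternately with $A$
and $B$. Since $p_A=p_B$, the odd positions of one arc all receive $A$, and
those of the other all receive $B$. The first arc must contain at least three
source letters $A$ and at most one $B$. The arcs with this property run from
$14$ to $6$, from $4$ to $12$, from $8$ to $0$, from $8$ to $2$, and from
$10$ to $2$. Each of them has the same letter at both ends.
\end{proof}

The proof of Theorem~\ref{thm:quota} has three parts. We first normalize the
source. We then show how to choose the retained vertices once the core has
suitable signs. Finally we obtain those signs from Lemma~\ref{lem:split}.

If $k=2$, then $\bp=(n/2,n/2)$, and one of the two alternating colorings
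meets both quotas \cite[Lemma~3.4]{jiang}. For a constant word, any proper
target will do. We assume from now on that $k\ge3$ and that $w$ is not
constant.

\subsection{Normalizing the source}

Call $X$ \emph{even} or \emph{odd} according to the parity of $m_X$, and
\emph{absent} if $m_X=0$. Put $s_X=p_X-t_X$. The color is \emph{slack} if
$s_X>0$ and \emph{capped} if $s_X=0$. Absent colors are even and slack. To
prove part (b) together with part (a), we allow one even color $Z$ with
$p_Z=1$ to be \emph{waived}, which means that $t_Z$ is reset to $0$. A waived
color is slack.

\begin{lemma}\label{lem:normal}
It suffices to meet all quotas under the following assumptions.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item Every capped even color has $t_X\ge2$.
\item If some even color is slack, then every other color is odd or absent.
\item If some color is waived, then every other color is odd.
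\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $Y$ is even and slack, and $X\ne Y$ is even and not absent. Change
the source color of one vertex from $X$ to $Y$. Both colors become odd, the
quota of $X$ is unchanged, and the quota of $Y$ rises by one. A coloring that
meets the new quotas therefore meets the old ones. Call this change a
\emph{transfer}. If no color is fragile, repeated transfers give (N1) and
(N2), with no color waived.

Let $k=3$ and $n=2r+1$, and suppose $Z$ is fragile. The other two colors have
target count $r$. One of them is odd, and the other, $Y$, is even with
$m_Y\le2r-2$. Thus $Y$ is slack, and one transfer makes all three colors odd.

For part (b), change one vertex of each even nonabsent color $X\ne Z$ to $Z$.
This preserves $t_X$. Now no color other than $Z$ is fragile. If $Z$ is not
fragile either, we are in case (a). If $Z$ is fragile and some color is
absent, one transfer leads to case (a). Otherwise $Z$ is even and all other
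colors are odd, and we waive $Z$.
\end{proof}

Pass to the reduced graph of Lemma~\ref{lem:domino}. The two small kinds of
core can be treated directly.

\begin{lemma}\label{lem:small}
Let $k\ge3$ and $2\pmax<n$. All quotas can be met if the core is an edge. The
same holds if the core is a triangle $X,X,Y$, provided that for every slack
color $Y'\ne Y$ there is a slack color outside $\{Y,Y'\}$.
\end{lemma}
\begin{proof}
The reduced graph is a union of cliques, and each source color $Z$ meets
$q_Z$ of them. Precolor $t_Z$ vertices of source color $Z$ with $Z$, taking
at most one from each clique. Call the resulting set $K$. Any given color can
be made to appear in every clique, except possibly in a core edge. Hence
$\rho_K(\{Z\})\ge\lfloor(n-1)/2\rfloor\ge p_Z$.

By Lemma~\ref{lem:extension}, it remains to check pairs of slack colors. Such
a pair can cover all free vertices, unless the core is a triangle and the
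pair contains $Y$. In that case it misses at most one free vertex, and a
third slack color exists. In either case the pair is not violated.
\end{proof}

The proviso holds in our setting. Indeed, $Y$ is the only odd color, so $Y'$
is even, and by (N2) every remaining color is absent. We may thus assume that
the core has length $n'\ge3$ and that $w$ is proper on it.

\subsection{Interpolation with changing agreements}

Let $V_X$ be the set of core vertices of source color $X$. Let $\delta_X$ be
the number of dominoes of color $X$, and put $\delta=\sum_X\delta_X$. Mark one
vertex in each domino. Let $W_X$ consist of $V_X$ and the marked vertices of
color $X$, and put $W=\bigcup_XW_X$. Then
\[
 n=n'+2\delta,\qquad m_X=|V_X|+2\delta_X,\qquad
 q_X=\lceil|V_X|/2\rceil+\delta_X.
\]
The word $w$ is proper on $W$. Every subset of $W$ is regarded as precolored
by $w$.

\begin{definition}[Signings and frames]
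A \emph{signing} declares some core vertices to be \emph{holes} and gives
signs to the other core vertices, so that adjacent signed vertices have
opposite signs. Let $h_X$ be the number of holes in $V_X$.

A \emph{frame} is a set $K\subseteq W$ that contains all holes and has
exactly $t_X$ vertices in each $W_X$. Two frames are \emph{adjacent} if one
arises from the other by replacing a single vertex. A subset of $W$ is
\emph{positive in $X$} if it has no negative vertex in $W_X$. The color $X$
\emph{fits the positive side} if $h_X\le t_X$ and $W_X$ has at least $t_X$
vertices that are not negative. The negative notions are defined in the same
way.
\end{definition}

It is enough to find a frame with a proper extension of profile $\bp$. We use
signings with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item Each sign occurs at least $\pmax-\delta$ times.
\item No hole of a slack color has two neighbors of the same sign.
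\item Any two slack colors $X,Y$ satisfy $h_X+h_Y\le\sum_{Z\ne X,Y}s_Z$.
\end{enumerate}

\begin{lemma}\label{lem:sides}
Assume \textup{(S1)--(S3)}, and let $X,Y$ be distinct slack colors. The
following statements hold, as do their versions with the signs reversed.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a frame $K$ is positive in $X$ and negative in all other colors,
then $\Delta_K(\{X\})\le0$.
\item Suppose $L$ is positive in $X$ and negative in $Y$. Then
$\Delta_L(\{X,Y\})\le0$ if $L$ is a frame, and $\Delta_L(\{X,Y\})\le1$ if $L$
is the union of two adjacent frames.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $X$ on its holes, on all positive vertices not adjacent to these
holes, and on one vertex of each domino. Part (i) does not depend on $Y$. By
(S2), each hole of $X$ excludes at most one positive vertex. By (S1), the
color $X$ is used at least $\pmax$ times.

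For (ii), give $X$ to the free positive vertices not adjacent to a hole of
$X$. Give $Y$ to the free negative vertices not adjacent to a hole of $Y$.
Complete the dominoes with $X$ and $Y$. At most $h_X+h_Y$ free vertices
remain, so
\[
 \Delta_L(\{X,Y\})\le h_X+h_Y-\sum_{Z\ne X,Y}(p_Z-|L_Z|).
\]
Now apply (S3).
\end{proof}

The next proposition is the central step. Two colors stay on opposite sides,
while the others move from one side to the other.

\begin{proposition}[Two hosts]\label{prop:hosts}
Assume \textup{(S1)--(S3)}. Let $A,B$ be slack colors, called \emph{hosts},
and call the other colors \emph{guests}. Suppose that every guest fits both
sides. Suppose also that there are a frame $K^0$, positive in $A$ and
negative in $B$, and a set $\cU$ of slack guests with the following
properties.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item No set of guests is violated for $K^0$.
\item Let $L$ be the union of two adjacent frames. Then
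$\Delta_L(\{Y\})\le0$ for every guest $Y\notin\cU$. If both frames agree with
$K^0$ in all colors outside $\cU$, this also holds for every $Y\in\cU$.
\end{enumerate}
Then some frame has a proper extension of profile $\bp$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{lem:extension}, every frame has a violated set,
and every such set has one or two elements. We show that no violated set of
$K^0$ contains $A$. By symmetry none contains $B$, which contradicts (G1).

Let $K^A$ be a frame that agrees with $K^0$ in the hosts and is negative in
every guest. By Lemmas~\ref{lem:sides} and~\ref{lem:extension}(iii), no
violated set of $K^A$ contains $A$. Pass from $K^A$ to $K^0$ through adjacent
frames. Change the guests outside $\cU$ first and those in $\cU$ afterwards.

Suppose some frame along the way has a violated set $S\ni A$, and let $K'$ be
the first one. Its predecessor $K$ has a violated set $T$ with $A\notin T$.
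Both sets are violated for $L=K\cup K'$, so
\[
 \Delta_L(S\cap T)+\Delta_L(S\cup T)\ge2.
\]
By Lemma~\ref{lem:extension}(ii), $\Delta_L$ is at most $1$ on sets of three
or more colors. If $S$ and $T$ are disjoint, it follows that $S=\{A\}$,
$T=\{Y\}$, and $\Delta_L(\{A,Y\})\ge2$. Otherwise $S=\{A,Y\}$ and
$S\cap T=\{Y\}$. Then either $T=\{Y\}$ or $|S\cup T|=3$, and both
possibilities give $\Delta_L(\{Y\})\ge1$. In every case we have found a color
$Y\ne A$ with $\Delta_L(\{Y\})\ge1$ such that
\begin{equation}\label{eq:crossing}
 \Delta_L(\{A,Y\})\ge2\quad\text{or}\quad\Delta_{K'}(\{A,Y\})\ge1.
\end{equation}
Since $\{Y\}$ is violated, $Y$ is slack. By (G2), either $Y=B$, or $Y\in\cU$
and the colors of $\cU$ have not yet been changed. In both cases $L$ is
negative in $Y$. It is also positive in $A$, so \eqref{eq:crossing}
contradicts Lemma~\ref{lem:sides}(ii).
\end{proof}

A capped guest satisfies (G2) automatically. By
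Lemma~\ref{lem:extension}(iii), capped guests may also be ignored in (G1).

\subsection{Choosing the signing}

We apply Lemma~\ref{lem:split} mostly to sets of odd size, because it
balances these exactly. Pair off the even colors that meet the core, leaving
at most one \emph{unpaired} color. By (N2), every paired color is capped. For
each pair $X,Y$, choose $v\in V_X$ and form the sets $V_X\setminus\{v\}$ and
$V_Y\cup\{v\}$. Let $\cF$ consist of these sets and the sets $V_X$ of the odd
colors. Put
\[
 h=|\cF|,\qquad\mu=n-2\pmax.
\]
All members of $\cF$ have odd size, and
\begin{equation}\label{eq:parity}
 h\le k\le\mu+2,\qquad h\equiv n'\equiv n\equiv\mu\pmod2.
\end{equation}

Consider any family of $j$ disjoint odd subsets of the core, where
$j\equiv n'\pmod2$. Open the core at an edge and apply
Lemma~\ref{lem:split}, taking the removed vertices as holes. We call this
\emph{splitting along the family}. The number of signed vertices is even, so
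the alternation closes up around the core. Hence no hole has two neighbors of
the same sign, and each sign occurs $(n'-j)/2$ times. In particular, (S1)
holds if $j\le\mu$. Write $\sigma(V)$ for the sum of the signs in a set $V$.
Each member of the family has $\sigma=0$, and so does the set of vertices
outside all members.

An odd color whose set lies in the family has one hole and fits both sides.
A pair $X,Y$ whose two sets lie in the family also fits both sides. Indeed,
for either sign, the vertices that are holes or have that sign number
$|V_X|/2$ in $V_X\setminus\{v\}$ and $|V_Y|/2+1$ in $V_Y\cup\{v\}$. Moreover,
each of the two colors has at most two holes, which (N1) permits. A color
that misses the core fits both sides trivially. Finally, a color $X$ without
holes fits the positive side if $\sigma(V_X)\ge0$ and the negative side if
$\sigma(V_X)\le0$.

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
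Let $\varepsilon_X$ be $1$ for odd $X$ and $0$ for even $X$. We distinguish
four cases.

\smallskip
\emph{Case 1: $\mu<h$.}
By \eqref{eq:parity}, $h=k$ and $\mu=k-2$. Thus every color meets the core
and none is unpaired. In particular, every slack color is odd. Choose $A$
with $p_A=\pmax=(n-k+2)/2$. Since $m_A\le n-k+1$, the color $A$ would be
slack if it were even. So $A$ is odd. Some other color is odd as well, since
otherwise $n-p_A\le(n-m_A)/2<n/2$. Choose an odd color $B\ne A$, and take it
to be slack if any color other than $A$ is slack.

Split along $\cF\setminus\{V_A,V_B\}$. Then $\sigma(V_A)+\sigma(V_B)=0$.
Reversing all signs if necessary, assume $\sigma(V_A)\ge0$. Take a frame that
is positive in $A$ and negative in all other colors. Extend it by using $A$
on every positive vertex and on one vertex of every domino. This uses $A$
exactly $(n'-k+2)/2+\delta=p_A$ times.

There remain $\sum_{X\ne A}s_X$ uncolored vertices. Each of their neighbors
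is a hole or has color $A$. A slack color other than $A$ and $B$ has one
hole, so it is barred from at most one of these vertices. The color $B$ is
barred from none. Place the missing copies of the slack colors greedily,
leaving $B$ until last. Before the turn of $B$, at least two vertices are
always uncolored, so the process succeeds.

\smallskip
\emph{Case 2: $\mu\ge h$, and
$\varepsilon_X+\varepsilon_Y\le\sum_{Z\ne X,Y}s_Z$ for any two slack colors
$X,Y$.}
Split along $\cF$. The unpaired color, if there is one, has no hole and has
$\sigma=0$. Hence every color fits both sides. Each slack color has
$h_X=\varepsilon_X$, so (S1)--(S3) hold. If at most one color is slack, we
are done by Lemmas~\ref{lem:sides}(i) and~\ref{lem:extension}. Assume that at
least two colors are slack.

Let $y_0$ be any proper extension of $W$. Call a color $X$ \emph{short} in a
coloring that uses it fewer than $p_X$ times. Let $\cU_0$ be the set of
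colors short in $y_0$. These colors are slack, because $|W_X|\ge t_X$. The
coloring $y_0$ extends every $L\subseteq W$, so no subset of
$\mathcal C\setminus\cU_0$ is violated for any such $L$. If $|\cU_0|\le2$,
choose slack hosts that include $\cU_0$ and apply
Proposition~\ref{prop:hosts} with $\cU=\varnothing$.

If $|\cU_0|\ge3$, fix a frame $K$ and modify $y_0$ as follows. As long as at
least three colors are short, some color $X$ is used more than $p_X$ times.
Take a vertex of that color outside $K$, and recolor it with a short color
that does not appear on its neighbors. The process stops at a coloring $y_1$
with exactly two short colors $A,B\in\cU_0$. No vertex with a color in
$\cU_0$ is ever recolored. Therefore $y_1$ extends every subset of $W$ that
agrees with $K$ in the colors outside $\cU_0$.

Take $A,B$ as hosts and put $\cU=\cU_0\setminus\{A,B\}$. Let $K^0$ agree with
$K$ in the guests, and make it positive in $A$ and negative in $B$. The
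colorings $y_0$ and $y_1$ establish (G1) and (G2), so
Proposition~\ref{prop:hosts} applies.

\smallskip
In the remaining cases, $\mu\ge h$ and some pair of slack colors fails the
inequality of Case~2. Either both colors are odd and the other colors have
total slack at most one, or exactly one of them is odd and all other colors
are capped.

\smallskip
\emph{Case 3: two odd colors $A,B$ are slack, the other colors have total
slack at most one, and no color is waived.}
Let $C$ be the third slack color, if it exists. If $C$ is odd and
$s_B\le\delta_C$, interchange the names of $B$ and $C$. After such an
interchange we have $s_C\le\delta_B$; without one we have $s_C=1$. The hosts
will be $A$ and $B$.

Start with the family $\cF\setminus\{V_A,V_B\}$. If there is an unpaired
color $E$, choose $v\in V_E$ and add the odd sets $\{v\}$ and
$V_E\setminus\{v\}$. Split along this family, which has $h-2$ or $h$ members.
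Then $\sigma(V_A)+\sigma(V_B)=0$, and we may assume $\sigma(V_A)\ge0$. The
color $E$ has two holes. For either sign, $V_E$ contains $|V_E|/2+1$ vertices
that are holes or have that sign. If $E$ is capped, it fits both sides by
(N1). If $E=C$, we raise $t_E$ by one; then $E$ becomes capped and fits both
sides.

The hosts have no holes, and a slack guest has at most one. Hence
(S1)--(S3) hold. Let $K^0$ be any frame that is positive in $A$ and negative
in $B$. If no guest is slack, (G1) and (G2) hold with $\cU=\varnothing$. The
same is true if the names were interchanged, since every domino of color $B$
can receive one copy of $C$.

Otherwise put $\cU=\{C\}$. The union of two adjacent frames that differ in
$C$ has $p_C$ vertices of that color, which gives (G2). For (G1), we need one
vertex outside $K^0$ that has no neighbor in $K^0\cap W_C$.
\begin{itemize}
\item If $|V_C|\ge2$, then $|W_C|>t_C$, and any vertex of $W_C\setminus K^0$
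will do.
\item If $|V_C|=1$, then $C$ is odd, so $s_B>\delta_C$. There are
$s_A+s_B+1\ge\delta_C+3$ free vertices, and at most $\delta_C+2$ vertices are
adjacent to $W_C$.
\item If $V_C=\varnothing$, then $p_C=\delta_C+1$, and \eqref{eq:threshold}
gives $n-m_C\ge k$. Some color $X\ne C$ therefore has $m_X\ge2$, and so
$m_X>t_X$. A free vertex of source color $X$ will do.
\end{itemize}
Thus Proposition~\ref{prop:hosts} applies.

\smallskip
\emph{Case 4: either the slack colors are an odd color $A$ and an even color
$E$, or they are two odd colors $A,B$ and a waived color $E$.}
In the first alternative, put $B=E$. The hosts will be $A$ and $B$. By (N2)
and (N3), all colors other than $E$ are odd. Hence $n\equiv k-1\pmod2$ and
$\mu\ge k-1$. Some guest $D$ has $p_D\ge2$, since otherwise
$p_A+p_B=n-k+2>2\pmax$. This guest is capped.

Make a vertex $v\in V_D$ a hole. Apply Lemma~\ref{lem:split} to the path
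obtained from the core by deleting $v$. Use the sets $V_X$ for
$X\notin\{A,D,E\}$, together with $V_D\setminus\{v\}$ if it is nonempty.
There are $k-2$ or $k-1$ holes in all. Each sign occurs at least
$(n'-k+1)/2$ times, which gives (S1). Only the hole $v$ can have two
neighbors of the same sign, which gives (S2). Among the slack colors, only
$B$ in the second alternative has a hole, and it has just one. This gives
(S3).

Every color outside $\{A,D,E\}$ fits both sides. So does $D$: it has at most
two holes, and for either sign at least $(|V_D|+1)/2$ vertices of $V_D$ are
holes or have that sign. If $V_D=\{v\}$, the sum of all signs is $\pm1$ and
$\sigma(V_D)=0$. Otherwise the sum of all signs is $0$ and
$\sigma(V_D)=\pm1$. In both situations $\sigma(V_A)+\sigma(V_E)=\pm1$. After
reversing signs if necessary, we have $\sigma(V_A)\ge0\ge\sigma(V_E)$. Hence
there is a frame $K^0$ that is positive in $A$ and negative in $B$.

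The only possible slack guest is the waived color. It fits both sides and
occurs in no frame. Its single copy can be placed on any free vertex, and the
union of two adjacent frames leaves at least two of these. Thus (G1) and (G2)
hold with $\cU=\varnothing$, and Proposition~\ref{prop:hosts} applies.

\smallskip
In every case, Lemma~\ref{lem:domino} carries the coloring back to $C_n$.
\end{proof}

\section{Profiles beyond the threshold}\label{sec:beyond}

When \eqref{eq:threshold} fails, the largest color can force changes that the
quotas do not account for. For equal profiles this effect has a simple
description. For unequal profiles it encodes a hard problem.

\subsection{Equal source and target profiles}

\begin{theorem}\label{thm:equal}
For every feasible profile $\bm$ on $C_n$, with any number of colors,
\[
 R_{C_n}(\bm\to\bm)=\max\Bigl\{\sum_X\lfloor m_X/2\rfloor,\
 2\max_X\lfloor m_X/2\rfloor\Bigr\}.
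\]
\end{theorem}
\begin{proof}
In a block word, at least $\lfloor m_X/2\rfloor$ vertices must give up color
$X$, and equally many other vertices must take it. This gives both lower
bounds.

For the upper bound, pass to the reduced graph. Suppose first that the core
is a triangle $X,X,Y$. Then $n$ is odd, so $k\ge3$ and $2\max_Zm_Z<n$. Every
color other than $Y$ is even and positive, hence slack.
Lemma~\ref{lem:small} gives a repair of cost at most
$\sum_Z\lfloor m_Z/2\rfloor$.

If the core is a monochromatic edge, count it as one more domino. We may now
assume that $w$ is proper on the core, which has $n'\ge0$ vertices. Define
$V_X$, $\delta_X$, and $\delta$ as before. Let each domino keep its color on
one vertex. It releases one token of that color and leaves a vacancy that
accepts any other color.

Suppose $2\delta_X\le\delta$ for all $X$. List the dominoes by color and
shift the tokens cyclically by $\max_X\delta_X$ places. Every vacancy
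receives an acceptable token. The cost is
$\delta\le\sum_X\lfloor m_X/2\rfloor$.

Otherwise $g=2\delta_A-\delta>0$ for some color $A$, and
\[
 |V_A|+g=m_A-\delta\le n'/2.
\]
The core has an independent set $J$ of size $\lfloor n'/2\rfloor$ that
contains at least half of $V_A$. Take the better of the two parity classes,
after deleting a vertex outside $V_A$ if $n'$ is odd.

The symmetric difference of $J$ and $V_A$ induces alternating paths or an
alternating cycle. At least $|J|-|V_A|\ge g$ of its components are paths with
both ends in $J$. Exchange $V_A$ for $J$ along $g$ of these paths. This gives
an independent set $I$ of size $|V_A|+g$. The number $b=|V_A\setminus I|$ is
at most $\lfloor|V_A|/2\rfloor$, and each vertex of $V_A\setminus I$ has both
neighbors in $I$.

Color $I$ with $A$. This releases $g+b$ tokens of other colors. Put $b$ of
them on $V_A\setminus I$. The remaining $g$ tokens and the $\delta-\delta_A$
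tokens from dominoes of other colors fill the $\delta_A$ vacancies in the
dominoes of color $A$. Fill all other vacancies with $A$. The result is
proper and has profile $\bm$. Its cost is at most
\[
 \delta+g+2b\le2\delta_A+2\lfloor|V_A|/2\rfloor=2\lfloor m_A/2\rfloor.
 \qedhere
\]
\end{proof}

Let $B^{(k)}(C_n)$ be the maximum of $R_{C_n}(\bm\to\bm)$ over the feasible
profiles with exactly $k$ colors. Thus $B(C_{2r+1})=B^{(3)}(C_{2r+1})$.

\begin{corollary}
For $3\le k\le n$,
\[
 B^{(k)}(C_n)=
 \begin{cases}
 \lfloor n/2\rfloor,&k\le\lceil n/2\rceil,\\
 2\lceil(n-k)/2\rceil,&k>\lceil n/2\rceil.
 \end{cases}
\]
\end{corollary}
\begin{proof}
Both terms in Theorem~\ref{thm:equal} are at most $\lfloor n/2\rfloor$. If
$k\le\lceil n/2\rceil$, distribute $\lfloor n/2\rfloor$ pairs of vertices
among the colors as evenly as possible, and add any remaining vertex to a
smallest class. This profile is feasible and attains the bound.

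If $k>\lceil n/2\rceil$, use the inequalities
$\sum_X\lfloor m_X/2\rfloor\le n-k$ and $m_X\le n-k+1$. The feasible profile
$(n-k+1,1,\dots,1)$ attains the resulting bound.
\end{proof}

\subsection{Unequal profiles}

\begin{proposition}\label{prop:hard}
Given $\bm$, a feasible $\bp$, and an integer $d$, all in binary, it is
NP-hard to decide whether $R_{C_n}(\bm\to\bp)\ge d$.
\end{proposition}
\begin{proof}
We reduce from \textsc{Partition}~\cite{karp}. This problem asks whether
positive integers $a_1,\dots,a_j$ with total $2N$ have a subfamily with total
$N$. Put $n=4N$ and
\[
 \bm=(0,2a_1,\dots,2a_j),\qquad\bp=(2N,a_1,\dots,a_j).
\]
In a proper target, the first color occupies one parity class, and the other
class may be colored arbitrarily. Suppose a source has $e_i$ vertices of
color $i$ in even positions. Its best repair then has
\[
 \max\Bigl\{\sum_i\min\{a_i,e_i\},\ \sum_i\min\{a_i,2a_i-e_i\}\Bigr\}
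\]
agreements. The two sums add up to at least $2N$, with equality exactly when
every $e_i$ is $0$ or $2a_i$. Since $\sum_ie_i=2N$, some source allows only
$N$ agreements if and only if the partition exists. Take $d=3N$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:radius} and~\ref{thm:quota} settle both the radius formula
and the retention guarantee on cycles when no color is fragile. With fragile
colors, they leave the radius undetermined by one.
Proposition~\ref{prop:example} shows that a quota can be missed, but it does
not rule out compensation by another color.

\begin{question}
Does \eqref{eq:threshold} imply $R_{C_n}(\bm\to\bp)=F(\bm,\bp)$ even in the
presence of fragile colors?
\end{question}

\begin{problem}
Among the target profiles that satisfy \eqref{eq:threshold} and have an entry
equal to one, characterize those for which every word has a repair meeting
all quotas.
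\end{problem}

\end{document}
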